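# A combinatorial view of white noise: odd windows, parity and the number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymmetry of an ordinal pattern can be measured by the difference α between the rank sums of its two halves. Diaz-Ruelas obtained the exact law of α under white noise for even window length and left odd lengths open. We treat every window made of two blocks of m points separated by g ≥ 1 ignored points, so that odd lengths are the case g = 1. We give the exact probability mass function and prove that, for g = 1, it is never unimodal. For fixed g we derive asymptotics for the probabilities and their consecutive differences, uniformly up to a bounded distance from the ends of the support. These determine the number of modes as m → ∞. It is approximately 0.484m² for g = 1 and 0.569m² for g = 2, it is m + O(1) for g = 3, 4, and it is three or four for g = 5, 6. The law is eventually unimodal exactly when g ≥ 7.

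## I. Introduction

White noise is the usual reference against which structure in a time series is judged. Ordinal pattern analysis [1] makes this comparison independent of the marginal distribution, but a window of n points has n! patterns. Diaz-Ruelas [2] reduced these to O(n²) classes through a functional α, the rank sum of the right half of the window minus that of the left half. The main result of [2] expresses the probability mass function (p.m.f.) of α for even n through a Gaussian binomial coefficient. For odd n the central point is ignored. That case is left for future work in [2], where its law is described as skewed but bell-shaped.

For even n, α is an affine function of the Mann–Whitney statistic [3], and much is known. Its p.m.f. is unimodal on its lattice by Sylvester's theorem [4], which Pak and Panova strengthened to strict unimodality [5]. Takács [6] obtained local asymptotics near the centre. Melczer, Panova and Pemantle [7] extended them to the large deviation range and estimated consecutive differences away from the centre. Ono [8] proved Turán inequalities in the central window.

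These results do not cover windows with ignored points. There the generating function is a principal specialization of a monomial symmetric function. Lassalle [9] gave a general formula for such specializations, as a sum that here has exponentially many terms. General local limit theorems and Edgeworth expansions for permutation statistics [10, 11] control additive errors and do not determine the signs of consecutive differences.

In this work we solve the odd case as part of the family with g ignored points. After recalling two symmetries in Sec. II, we obtain in Sec. III the exact law as a sum of m + 1 terms. We also show that for every odd n ≥ 3 it is symmetric and not unimodal. Section IV contains the main results, a uniform asymptotic formula with a parity correction and the count of modes for every fixed g. Section V draws a consequence for data analysis. Our asymptotic method combines exponential tilting, as in [7], with the Fourier approach to unimodality of Odlyzko and Richmond [12]. The new feature is a second contribution, from q = −1, which competes with the main one.

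## II. Ordinal patterns and their symmetries

By white noise we mean independent observations with a common continuous distribution. The ordinal pattern of a window of n points is the permutation τ ∈ Sₙ for which τ(i) is the rank of the i-th point. Under white noise τ is uniform on Sₙ.

Two bijections of Sₙ will be used. The *reflection* replaces each rank j by n + 1 − j. The *cyclic shift* replaces j by j + 1 for j < n, and n by 1. Both preserve the uniform law.

A sequence on ℤ is *unimodal* if it is first nondecreasing and then nonincreasing. It is *parity-unimodal* [13] if its restrictions to the even and to the odd integers are both unimodal. A *mode* is a maximal run of equal terms that exceeds both neighbouring terms.

## III. A functional over permutations

> **Definition 1.** For $n=2m+g$, with $m\ge1$ and $g\ge0$, let
> $$\alpha(\tau)=\sum_{i=n-m+1}^{n}\tau(i)-\sum_{i=1}^{m}\tau(i).$$

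The cases g = 0 and g = 1 are the even and odd functionals of [2]. From now on g ≥ 1.

The value of α depends only on the splitting of the ranks into left, middle and right sets of sizes m, g, m. Let N(k) count the splittings with α = k. The p.m.f. is
$$P(k)=\frac{m!^2\,g!}{n!}N(k),\qquad |k|\le K:=m(m+g).$$
Reflection changes the sign of α, so P(k) = P(−k). In particular the law is not skewed.

Put $c_j=j-(n+1)/2$. Marking right ranks by z, left ranks by 1/z and middle ranks by s gives
$$F(q):=\sum_kN(k)q^k=[z^0s^g]\prod_{j=1}^n\left(zq^{c_j}+s+z^{-1}q^{-c_j}\right).\tag{1}$$
A classical Chebyshev expansion evaluates this in terms of Gaussian binomial coefficients.

> **Theorem 1.** For all $m,g\ge1$,
> $$q^KF(q)=\sum_{r=0}^m(-1)^r\frac{g+2r}{g+r}\binom{g+r}{r}q^{r(r+g)}{n\brack m-r}_q^2.\tag{2}$$
> For odd windows the numerical coefficient is $(-1)^r(2r+1)$.

*Proof.* Set $s=y+1/y$. The j-th factor in (1) equals $(zq^{c_j})^{-1}(1+yzq^{c_j})(1+y^{-1}zq^{c_j})$. By the q-binomial theorem, the elementary symmetric functions of the numbers $q^{c_j}$ are
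$$e_a=e_{n-a}=q^{-a(n-a)/2}{n\brack a}_q.$$
Since $\sum c_j=0$, the constant term in z is $\sum_a e_a^2\,y^{n-2a}$. The terms with $|n-2a|<g$ do not contribute to $s^g$. The others pair up as $e_{m-r}^2(y^{g+2r}+y^{-g-2r})$, and
$$[s^g]\,(y^{g+2r}+y^{-g-2r})=(-1)^r\frac{g+2r}{g+r}\binom{g+r}{r}.$$
Finally, $(m-r)(m+g+r)=K-r(r+g)$. ∎

For the first odd lengths, (2) gives the following values.

| n | N(0), N(1), …, N(K) |
|---|---|
| 3 | 0, 2, 1 |
| 5 | 6, 2, 3, 2, 2, 2, 1 |
| 7 | 6, 12, 8, 10, 7, 8, 6, 4, 3, 4, 2, 2, 1 |

None of these laws is unimodal. To see that this persists, note that any unimodal p.m.f. P′ satisfies
$$\Big|\sum_k(-1)^kP'(k)\Big|\le\max_k P'(k).\tag{3}$$
Indeed, each set $\{k:P'(k)>y\}$ is an interval, over which the sum of $(-1)^k$ is 0 or ±1. Integrating over y gives (3).

> **Theorem 2.** For every odd $n=2m+1\ge3$ and $g=1$, we have $E(-1)^{\alpha+m}=1/n$, and P is not unimodal.

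*Proof.* Let J be the middle rank. Then $\alpha\equiv n(n+1)/2-J\equiv m+1+J \pmod 2$. Since J is uniform on $\{1,\dots,n\}$, the first claim follows.

If P were unimodal, symmetry and (3) would give P(0) ≥ 1/n. The table settles n = 3, 5, so it suffices to prove P(0) < 1/n for n ≥ 7.

The cyclic shift preserves α mod n and permutes the values of J cyclically. Hence α mod n is independent of J, and so of the parity of α. It follows that
$$P(0)\le\frac{m+1}{n}\Pr(\alpha\equiv0\bmod n).$$
Let ω be a root of unity of order d > 1 dividing n, and write n/d = 2m′ + 1. Given J = n, the value of α is congruent mod n to twice the sum of the right ranks. Therefore
$$\binom{2m}{m}E\omega^\alpha=[z^m]\frac{(1+z^d)^{n/d}}{1+z}=(-1)^{(d-1)/2}\binom{2m'}{m'}.$$
Put $u=m-m'$. Then $u\ge n/3$, so $u\ge3$ and $\binom{2u}{u}>3u+1\ge n+1$. Since $\binom{2m}{m}\ge\binom{2m'}{m'}\binom{2u}{u}$, we get $|E\omega^\alpha|<1/(n+1)$. Averaging over all n-th roots of unity gives
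$$\Pr(\alpha\equiv0\bmod n)<\frac1n\Big(1+\frac{n-1}{n+1}\Big)=\frac1{m+1}.$$
Thus P(0) < 1/n. ∎

## IV. Continuous approximations and the number of modes

We now fix g and write $h=\lfloor g/2\rfloor$. All implied constants, and the positive constants c and C, depend only on g. For x ≥ 0 define $\ell=\min(m,1/x)$ and
$$\mu=\sum_jc_j\tanh(c_jx),\qquad V=\sum_jc_j^2\operatorname{sech}^2(c_jx),\qquad S_a=\sum_j\operatorname{sech}^a(c_jx).$$
As x increases, μ increases from 0 to $\sum|c_j|\ge K$. The smooth approximation and the relative size of the parity correction are
$$A(x)=\frac{e^{-x\mu}(S_1/2)^g}{\pi\, g!\sqrt{VS_2}}\prod_j2\cosh(c_jx),\qquad 
\rho(x)=\frac{g!}{2^hh!}\frac{S_2^h}{S_1^g}\times\begin{cases}1,&g\text{ even},\\ \operatorname{sech}(c_nx),&g\text{ odd}.\end{cases}$$

> **Theorem 3.** There is $d_0=d_0(g)$ such that the following hold uniformly in m and in $0\le k\le K-d_0$.
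>
> (a) If $\mu(x)=k$, then $N(k)=A(x)\,[1+O(1/\ell)]$.
>
> (b) If $\mu(x)=k+\frac12$, then
> $$N(k)-N(k+1)=A(x)\left[x+2(-1)^{k+m}\rho(x)+O\big(x/\ell+\ell^{h-g-1}\big)\right].$$
>
> (c) If $\mu(x)=k+1$, then $N(k)-N(k+2)=2xA(x)\,[1+O(1/\ell)]$.
>
> In each case $\ell\ge c\sqrt{K-k}$ and $\rho=O(\ell^{h-g})$. In (b) and (c), $x\ge c\,\ell^{-3}$.

The proof is in Appendix A. The remaining values of k are covered by an exact statement, proved in Appendix B.

> **Lemma 1.** For all $m,g\ge1$, we have $N(K)\le N(K-1)\le\dots\le N(K-m)$.

By (b), the shape of P is decided by a competition between the slope x and the parity term 2ρ. To describe the outcome, let $\vartheta_1,\vartheta_2\in(0,\pi/2)$ be the solutions of
$$\cos\vartheta_1=\vartheta_1,\qquad \sin\vartheta_2=\vartheta_2^2,$$
and put
$$t_g=\operatorname{artanh}(\sin\vartheta_g),\qquad \beta_g=2\int_0^1u\tanh(t_gu)\,du.$$
The Taylor series of tanh gives $\beta_1\approx0.484$ and $\beta_2\approx0.569$.

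> **Theorem 4.** Fix $g\ge1$. For all sufficiently large m, P is parity-unimodal and its number of modes is as follows.
>
> | g | 1, 2 | 3, 4 | 5, 6 | ≥ 7 |
> |---|---|---|---|---|
> | modes | $\beta_gm^2+O(m)$ | $m+O(1)$ | 3 for even m, 4 for odd m | 1 |
>
> For $g=1,2$, every $k\equiv m \pmod 2$ with $|k|\le\beta_gm^2-Cm$ is a strict local maximum, and P is nonincreasing beyond $\beta_gm^2+Cm$.

*Proof.* Write Δ(k) = N(k) − N(k+1). By enlarging d₀ we may assume that ℓ exceeds any given constant in Theorem 3. For m ≥ d₀, Lemma 1 gives Δ(k) ≥ 0 for all k > K − d₀. Together with (c) and symmetry, this proves parity-unimodality. It remains to find the sign of Δ(k) for 0 ≤ k ≤ K − d₀.

*The cases g = 1, 2.* Put t = mx and $\vartheta=\arctan(\sinh t)$, so that $\operatorname{sech}t=\cos\vartheta$ and $\tanh t=\sin\vartheta$. Comparison with integrals gives
$$S_1=2\vartheta/x+O(1),\qquad S_2=2\sin\vartheta/x+O(1),$$
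and both sums have order ℓ. Hence (b) becomes
$$\frac{\Delta(k)}{A}=x\left[1+(-1)^{k+m}H_g(\vartheta)\right]+O(\ell^{-2}),\qquad H_1=\frac{\cos\vartheta}{\vartheta},\quad H_2=\frac{\sin\vartheta}{\vartheta^2}.$$
Each $H_g$ has negative derivative on (0, π/2), is asymptotic to 1/t as t → 0, and equals 1 at $t=t_g$. Therefore
$$x(1+H_g)\ge c/\ell,\qquad x|1-H_g|\ge(c/\ell)\min(1,|t-t_g|).$$
So Δ(k) has sign $(-1)^{k+m}$ for $t<t_g-C/m$, and is positive for $t>t_g+C/m$. For bounded t,
$$\mu=2m^2\int_0^1u\tanh(tu)\,du+O(m).$$
The transition thus occurs at $k=\beta_gm^2+O(m)$. Every second integer between the two symmetric transition regions is a mode, which gives the count.

*The cases g ≥ 3.* Here $\rho=O(\ell^{h-g})$ with g − h ≥ 2. By (b), Δ(k) > 0 unless ℓ = m and $x\le Cm^{h-g}$.

For g ≥ 7 we have g − h ≥ 4. The exception then contradicts $x\ge cm^{-3}$, so P is unimodal.

For 3 ≤ g ≤ 6 and such small x, we have $S_a=2m+O(1)$, $\operatorname{sech}(c_nx)=1+O(m^{-2})$ and $\mu=\frac23m^3x\,(1+O(1/m))$. Thus
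$$\frac{2m^3}{3}\frac{\Delta(k)}{A}=k+\frac12+(-1)^{k+m}\begin{cases}m+O(1),&g=3,4,\\ \frac52+O(1/m),&g=5,6.\end{cases}$$
For g = 3, 4 the signs alternate up to k = m + O(1) and are positive afterwards. This gives m + O(1) modes.

For g = 5, 6 and even m, the only negative difference is Δ(1), so the modes are 0 and ±2. For odd m, Δ(0) < 0, while Δ(k) > 0 for k = 1 and k ≥ 3. At k = 2 the leading terms cancel, and Appendix C shows that Δ(2) < 0. The modes are then ±1 and ±3. ∎

## V. Time series analysis

Slide a window of odd length n, with any fixed lag, along a white noise series. The resulting values of α form a stationary, finitely dependent sequence. Their normalized histogram therefore converges almost surely to the p.m.f. in Theorem 1. Its serration is part of the null distribution and does not disappear with more data.

This limits the accuracy of any bell-shaped reference, including discretized versions of the Gaussian and Beta laws used for even n in [2].

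> **Corollary 1.** For odd n, $g=1$ and every unimodal p.m.f. P′ on ℤ,
> $$\sum_k|P(k)-P'(k)|\ge\frac1{2n}-O(n^{-3/2}).$$

*Proof.* Call the sum ε. Theorem 2 and (3) give $1/n\le\max P'+\varepsilon\le\max P+2\varepsilon$. For large n, parity-unimodality places the maximum of P at 0 or ±1. By Theorem 3(a), it is asymptotic to $A(0)/F(1)=O(n^{-3/2})$. ∎

A comparison of histograms for odd n should therefore use the exact law, or treat the two parity classes separately.

## VI. Discussion

Theorem 1 extends the exact law of [2] to every window length. The shape of the law changes sharply when a single point is ignored. The even case has one mode on its lattice, whereas the odd case has a number of modes proportional to the size of the support.

The threshold g = 7 comes from a comparison of two scales. Ignoring g points leaves a parity imbalance of order $m^{-\lceil g/2\rceil}$. Near the centre, the smooth profile changes by a relative amount of order $m^{-3}$ in one step. Unimodality returns once the first scale is smaller than the second.

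Theorems 1 and 2 and Lemma 1 hold for every m. Theorems 3 and 4 are for fixed g, and we have not made their constants explicit. Whether one threshold for m works for all g ≥ 7 remains open.

## Appendix A: Proof of Theorem 3

### 1. Scales and integral representation

We have $K-\mu\le2\sum|c_j|e^{-2|c_j|x}=O(\ell^2)$. This proves $\ell\ge c\sqrt{K-k}$, so we may assume that ℓ is large. If μ ≥ 1/2, then $\mu\le x\sum c_j^2$ gives $x\ge cm^{-3}$. Considering ℓ = m and ℓ = 1/x separately, we get $x\ge c\ell^{-3}$.

For real θ and φ put
$$w=x+i\theta,\quad u_j=c_jx,\quad v_j=c_j\theta+\varphi,\quad r=\ell|\theta|+|\varphi|,\quad\eta=x\ell\le1.$$
Then $|u_j|=\eta|c_j|/\ell$, $|v_j|\le(1+|c_j|/\ell)r$ and $|c_j|/\ell\le2+|u_j|$. For each fixed p,
$$\sum_j(1+|c_j|/\ell)^pe^{-|u_j|}=O(\ell).\tag{A1}$$
Using the terms with $|c_j|\le\ell$ for lower bounds, we obtain $S_a\asymp\ell$ and $V\asymp\ell^3$. In particular $\rho=O(\ell^{h-g})$.

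Let M be the set of middle ranks. Then $\alpha\equiv n(n+1)/2-\sum_{j\in M}j\pmod2$. Extracting the constant term in $z=e^{i\varphi}$ gives $F(\pm e^w)=\pi^{-1}\int_{-\pi/2}^{\pi/2}G_\pm\,d\varphi$, where
$$G_\pm=(\pm1)^{n(n+1)/2}\sum_{|M|=g}\ \prod_{j\in M}(\pm1)^j\prod_{j\notin M}2\cosh(u_j+iv_j).$$
Define
$$I_\pm(T)=\frac1{2\pi^2}\iint_{[-\pi/2,\pi/2]^2}T(w)\,G_\pm\,e^{-\mu w}\,d\theta\,d\varphi.$$
We apply Cauchy's formula, splitting the circle into two halves. The left sides of (a), (b) and (c) equal $I_+(T_+)+(-1)^kI_-(T_-)$, where $(T_+,T_-)$ is respectively
$$(1,1),\qquad\big(2\sinh(w/2),\,2\cosh(w/2)\big),\qquad(2\sinh w,\,2\sinh w).\tag{A2}$$

### 2. Away from the origin

We use $|\cosh(u+iv)|^2=\cosh^2u\,(1-\operatorname{sech}^2u\,\sin^2v)$. Omitting g factors changes the exponent below by a bounded amount, so
$$|G_\pm|\le CS_1^g\,e^{-W/2}\prod_j2\cosh u_j,\qquad W=\sum_j\operatorname{sech}^2u_j\,\sin^2v_j.$$
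The $c_j$ with $|c_j|\le\ell$ form a symmetric progression of $\nu\asymp\ell$ terms. Summing over these alone gives
$$W\ge c\,\nu\Big(1-\cos2\varphi\,\frac{\sin\nu\theta}{\nu\sin\theta}\Big)\ge c\,\ell\min(1,r^2).$$
The last step holds because, for |θ| ≤ π/2, the quotient has modulus at most $1-c\min(1,\nu^2\theta^2)$, and it exceeds 1/2 when |νθ| ≤ 1.

Fix a small δ ≤ 1/4 and let D = {r ≤ δ}. The complement of D contributes $O(A\ell^2e^{-c\ell})$, which is absorbed in all three error terms.

### 3. The product near the origin

On D, all points $u_j+iv_j$ lie in
$$\Omega=\{u+iv:\ |u|\ge1\text{ or }|v|\le1\}.$$
On this simply connected set $|\cosh(u+iv)|\ge ce^{|u|}$. Let $f=\log\cosh$ and $\psi=\operatorname{sech}^a$, with 1 ≤ a ≤ g. The functions ψ and f‴, and their derivatives, are $O(e^{-|u|})$ on Ω. Both ψ′ and f‴ are real on the real axis and imaginary on the imaginary axis. Taylor's formula therefore gives
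$$\begin{aligned}\operatorname{Re}\psi(u+iv)&=\psi(u)+O(v^2e^{-|u|}),&\operatorname{Im}\psi(u+iv)&=O(|uv|e^{-|u|}),\\ \operatorname{Re}f'''(u+iv)&=O(|u|e^{-|u|}),&\operatorname{Im}f'''(u+iv)&=O(|v|e^{-|u|}).\end{aligned}\tag{A3}$$

Since the $c_j$ are symmetric, $\sum\tanh u_j=\sum c_j\operatorname{sech}^2u_j=0$. Hence
$$e^{-i\mu\theta}\prod_j\frac{\cosh(u_j+iv_j)}{\cosh u_j}=e^{-Q/2+\Psi},\qquad Q=V\theta^2+S_2\varphi^2\asymp\ell r^2,$$
where
$$\Psi=-\frac i2\sum_jv_j^3\int_0^1(1-y)^2f'''(u_j+iyv_j)\,dy.$$
By (A1) and (A3), $\operatorname{Re}\Psi=O(\ell r^4)$ and $\operatorname{Im}\Psi=O(\eta\ell r^3)$. Choose δ so that |Ψ| ≤ Q/4 on D. Then
$$\operatorname{Re}e^\Psi=1+O\big((\ell r^4+\ell^2r^6)e^{Q/4}\big),\qquad\operatorname{Im}e^\Psi=O\big(\eta\ell r^3e^{Q/4}\big).\tag{A4}$$

### 4. The amplitudes

Let $e_g$ denote the g-th elementary symmetric function, and put
$$b_\pm=(\pm1)^{n(n+1)/2}\,\frac{g!}{S_1^g}\,e_g\big((\pm1)^j\operatorname{sech}(u_j+iv_j):1\le j\le n\big).$$
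Write $\mathcal E$ for any quantity with $\operatorname{Re}\mathcal E=O(\ell^{-1}+r^2)$ and $\operatorname{Im}\mathcal E=O(\ell^{-1}+r)$. Expressions of the form "bounded real constant plus $\mathcal E$" are closed under sums and products.

Let $p_a^\pm$ be the power sums of the arguments of $e_g$. By (A1) and (A3),
$$p_a^+=S_a+\ell\mathcal E,\qquad \operatorname{Im}p_a^\pm=O(\eta\ell r).$$
For even a we have $p_a^-=p_a^+$. For odd a, put $\psi_j=\operatorname{sech}^a(c_jw+i\varphi)$ and use
$$\sum_{j=1}^n(-1)^j\psi_j=\frac{-\psi_1+(-1)^n\psi_n}{2}+\frac12\sum_{j=1}^{n-1}(-1)^j(\psi_j-\psi_{j+1}).\tag{A5}$$
On $[c_1,c_n]$, the first two derivatives of $y\mapsto\operatorname{sech}^a(yw+i\varphi)$ are $O(\ell^{-1}e^{-|y|x})$ and $O(\ell^{-2}e^{-|y|x})$. Pairing consecutive terms thus bounds the last sum by O(1/ℓ). So $p_a^-=O(1)$ for odd a. If g is odd, then n is odd and $p_1^-=-\operatorname{sech}(c_nx)+\mathcal E$.

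Now expand $e_g$ in power sums by Newton's identities.

- For the plus sign, the leading term is $(p_1^+)^g/g!$. The other terms are $O(\ell^{g-1})$.
- For the minus sign, the leading term is $(-p_2^-/2)^h/h!$, multiplied by $p_1^-$ when g is odd. Every other term has at most h − 1 factors of even index, and so is $O(\ell^{h-1})$.

Modulo 2, $n(n+1)/2$ equals m + h for even g and m + h + 1 for odd g. We conclude that
$$b_+=1+\mathcal E,\qquad b_-=(-1)^m\rho+\ell^{h-g}\mathcal E,\qquad\operatorname{Im}b_\pm=O(\eta r).\tag{A6}$$
The last bound holds because $b_\pm$ is a polynomial with bounded real coefficients in the bounded quantities $p_a^\pm/\ell$.

### 5. Integration

Let ⟨·⟩ denote integration over D with weight $(2\pi)^{-1}\sqrt{VS_2}\,e^{-Q/2}$. Then $\langle1\rangle=1+O(e^{-c\ell})$ and $\langle r^pe^{Q/4}\rangle=O(\ell^{-p/2})$. The contribution of D to $I_\pm(T)$ is exactly $A\langle Te^\Psi b_\pm\rangle$, and we may take real parts. From (A4) and (A6),
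$$\operatorname{Re}\langle e^\Psi b_+\rangle=1+O(1/\ell),\qquad\operatorname{Re}\langle e^\Psi b_-\rangle=(-1)^m\rho+O(\ell^{h-g-1}).\tag{A7}$$
Since $\rho=O(1/\ell)$, this proves (a).

On D we have $2\cosh(w/2)=2+O(\ell^{-2})$. The real parts of $2\sinh(w/2)$ and $\sinh w$ are $x(1+O(\ell^{-2}))$, and their imaginary parts are O(r/ℓ). These imaginary parts contribute at most a constant times
$$\Big\langle\frac r\ell\,\big|\operatorname{Im}(e^\Psi b_\pm)\big|\Big\rangle=O\Big(\frac\eta\ell\big\langle(\ell r^4+r^2)e^{Q/4}\big\rangle\Big)=O(x/\ell).$$
Combining this with (A2) and (A7) proves (b) and (c). ∎

## Appendix B: The ends of the support

We prove Lemma 1. Write $(y;q)_\infty=\prod_{j\ge0}(1-yq^j)$, and read inequalities between series coefficientwise.

The Gaussian coefficient ${n\brack m-r}_q$ agrees with $1/(q;q)_\infty$ through degree m − r. By (2) and symmetry, N(K − d) is therefore the coefficient of $q^d$, for d ≤ m, in
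$$B_g(q)=\frac1{(q;q)_\infty^2}\sum_{r\ge0}(-1)^r\frac{g+2r}{g+r}\binom{g+r}{r}q^{r(r+g)}.$$
It suffices to prove $(1-q)B_g\ge0$.

MacMahon's series are
$$\mathcal A_h(q)=\sum_{0<j_1<\dots<j_h}\ \prod_{a=1}^h\frac{q^{j_a}}{(1-q^{j_a})^2},\qquad\mathcal A_0=1,$$
and $\mathcal C_h(q)$, the same sum restricted to odd indices. Andrews and Rose [14, Corollary 2] evaluated the sum over r above. It equals $q^{-h(h+1)}(q^2;q^2)_\infty^3\mathcal A_h(q^2)$ for g = 2h + 1, and $q^{-h^2}(q^2;q^2)_\infty(q;q^2)_\infty^2\mathcal C_h(q)$ for g = 2h.

For odd g, Gauss's identity $(q^2;q^2)_\infty/(q;q^2)_\infty=\sum_{j\ge0}q^{j(j+1)/2}$ gives
$$(1-q)B_g=\frac{q^{-h(h+1)}\mathcal A_h(q^2)}{(q^3;q^2)_\infty}\sum_{j\ge0}q^{j(j+1)/2}\ge0.$$

For even g we have $B_g=q^{-h^2}U\mathcal C_h$, where $U=1/(q^2;q^2)_\infty$. Fix all indices in $\mathcal C_h$ except the smallest. It is then enough to show that, for every $1\le J\le\infty$,
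$$U\sum_{j\le J,\ j\text{ odd}}\frac{(1-q)q^j}{(1-q^j)^2}\ge0.\tag{B1}$$
The term j = 1 is $q+q^2+\cdots$. It can therefore supply one monomial $q^{j+1}$ to each odd j ≥ 3 and remain nonnegative. Direct expansion gives
$$\frac{(1-q)q^j}{(1-q^j)^2}+q^{j+1}=\frac{(1-q^{j+1})^2(q^j+2q^{2j}+q^{3j+1})+(1-q^2)(q^{3j}+q^{5j+1})}{(1-q^{2j})^2}.$$
Clearly $U(1-q^2)\ge0$. Also $U(1-q^{j+1})^2\ge0$. Indeed, j + 1 ≥ 4 is even, so U contains the distinct factors $1/(1-q^2)$ and $1/(1-q^{j+1})$, and $(1-q^{j+1})/(1-q^2)\ge0$. This proves (B1). ∎

## Appendix C: The remaining comparison for g = 5, 6

Let g ∈ {5, 6} and let m be odd. We evaluate Δ(2) by the integral of Appendix A on the circle x = 0, with $e^{-5w/2}$ in place of $e^{-\mu w}$. The complement of D is again exponentially negligible. After symmetrizing in θ, the two multipliers are
$$2\sin\tfrac\theta2\sin\tfrac{5\theta}2=\tfrac52\theta^2\,(1+O(\theta^2)),\qquad2\cos\tfrac\theta2\cos\tfrac{5\theta}2=2+O(\theta^2).$$
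Now $V=n(n^2-1)/12$. Put $\xi=\theta\sqrt V$ and $\zeta=\varphi\sqrt n$, so that $Q=\xi^2+\zeta^2$. On D,
$$\begin{aligned}\prod_j\cos v_j&=e^{-Q/2}\Big[1-\frac{9\xi^4/5+6\xi^2\zeta^2+\zeta^4}{12n}+\cdots\Big],\\ e_g(\sec v_j)&=\binom ng\Big[1+\frac{gQ}{2n}+\cdots\Big],\\ (-1)^{n(n+1)/2}e_g\big((-1)^j\sec v_j\big)&=-\binom{\lfloor n/2\rfloor}{h}\Big[1+\frac{hQ}{n}+(g-2h)\frac{3\xi^2+\zeta^2}{2n}+\cdots\Big].\end{aligned}$$
Each omitted term is bounded by $n^{-2}e^{Q/4}$ times a fixed polynomial in Q.

The first two lines are Taylor expansions. For the third, the value at the origin comes from expanding $\prod_j(1+(-1)^js)$. The leading term in Newton's expansion involves $p_2^-=n+Q+O(nr^4)$. For odd g it also involves, by (A5),
$$p_1^-=-1-\tfrac14(v_1^2+v_n^2)+O(r^4+r^2/n).$$
The other terms differ from their values at the origin by $O(n^{h-1}r^2)$.

The ratio $\binom{\lfloor n/2\rfloor}{h}/\binom ng$ equals $15/[n(n-2)(n-4)]$ for g = 5 and $15/[(n-1)(n-3)(n-5)]$ for g = 6. Write it as $15n^{-3}(1+\kappa/n+O(n^{-2}))$, with κ = 6 and κ = 9 respectively. Taking standard Gaussian moments in ξ and ζ shows that Δ(2) is a positive multiple of
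$$\Big(1+\frac{2g-4}{n}\Big)-\Big(1+\frac{\kappa+6-6/5}{n}\Big)+O(n^{-2}).$$
This equals $-24/(5n)+O(n^{-2})$ for g = 5 and $-29/(5n)+O(n^{-2})$ for g = 6. Hence Δ(2) < 0 for large odd m. ∎
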